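\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RT}{\operatorname{Re}}
\newcommand{\IT}{\operatorname{Im}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\sign}{sign}
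\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Solvability and global continua for the Lugiato-Lefever equation]
{Optimal solvability and global continua for the Lugiato-Lefever equation
with periodic pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study $2\pi$-periodic solutions of
$-du''+\iu\omega u'+(\zeta-\iu)u-|u|^2u+\iu f=0$, the profile equation for
traveling frequency combs in a resonator with several pumped modes. Gasmi,
Jahnke, Kirn and Reichel proved solvability for $f\in H^2$. We show that the
equation is solvable if and only if $f\in W^{-2,3}$, although for $d>0$
a-priori bounds break down below $H^{-1}$. For $f=f_0+f_1e$ we sharpen their
global continuation theorem and remove its non-degeneracy hypothesis. The
continuum through a constant solution reaches every value of $f_1$ whenever
this is the only constant solution at $f_1=0$. If there are three, then either
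all of them continue to every $f_1\geq0$, or the middle one and exactly one
other lie on a compact continuum and the third continues to every $f_1\geq 0$.
This confirms a conjecture that these authors drew from their simulations. We
also answer one of their questions by constructing non-constant traveling waves
of non-zero speed for a constant pump.
\end{abstract}

\maketitle

\section{Introduction}

Kerr frequency combs are optical signals with equidistant spectral lines. They
are generated in laser-driven ring resonators and are used in metrology,
spectroscopy and data transmission. Their standard model is the Lugiato-Lefever
equation (LLE) \cite{LL}. When the two resonator modes with indices $0$ and
$k_1\in\N$ are pumped, the normalized field $a(\tau,x)$ is $2\pi$-periodic in
$x$ and obeys
\begin{equation}\label{PDE}
\iu a_\tau=(\zeta-\iu)a-da_{xx}-|a|^2a+\iu f_0
+\iu f_1\eu^{\iu(k_1x-\nu_1\tau)},
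\end{equation}
cf.\ \cite{GJKR,Taheri}. Here $\zeta$ is the detuning, $f_0,f_1$ are the pump
strengths, and the dispersion $d\neq0$ is called anomalous if $d>0$ and normal
if $d<0$. The ansatz $a(\tau,x)=u(s)$ with $s=x-\omega\tau$ and
$\omega=\nu_1/k_1$ leads to
\begin{equation}\label{TWE}
-du''+\iu\omega u'+(\zeta-\iu)u-|u|^2u+\iu f=0,\qquad u\ 2\pi\text{-periodic},
\end{equation}
where $f=f_0+f_1e$ and $e(s)=\eu^{\iu k_1s}$. We admit arbitrary periodic pump
profiles $e$. Singular ones such as Dirac masses serve as models of tightly
focused pumps \cite{CSM}.

For constant $f$ and $\omega=0$, a-priori bounds and global bifurcation results
are due to Mandel and Reichel \cite{MR}. The work closest to ours is that of
Gasmi, Jahnke, Kirn and Reichel \cite{GJKR}. They solve \eqref{TWE} for all
$f\in H^2(0,2\pi)$ \cite[Theorem~1]{GJKR}. For $e\in H^2(0,2\pi)$ they show
that the continuum of solutions $(f_1,u)$ starting at a non-degenerate constant
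solution reaches all $f_1\geq0$ or comes back to $f_1=0$ at some other,
unspecified solution \cite[Theorem~6]{GJKR}. They decide this alternative when
$|\zeta|$ is so large or $|f_0|$ so small that \eqref{TWE} is uniquely solvable
at $f_1=0$ \cite[Corollary~8]{GJKR}. The later rigorous results on two-mode
pumping that we know of are perturbative. They concern pinning and drift in a
reduced model \cite{Bengel,BPR} and pulses near the Schr\"odinger limit
\cite{BdR}.

In this paper we extend both theorems of \cite{GJKR} to the largest possible
class of forcing terms, and we determine which constant solutions a bounded
continuum can contain. Section~\ref{sec:main} presents the results, and
Section~\ref{sec:num} compares them with the simulations in \cite{GJKR}. The
proofs follow in Sections~\ref{sec:bounds} (a-priori bounds),
\ref{sec:existence} (existence), \ref{sec:cont} (continuation) and
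\ref{sec:waves} (traveling waves for a constant pump). A known degree formula
is proved in the appendix for the reader's convenience.

\section{Main Results}\label{sec:main}

There are three groups of results.
\begin{itemize}
\item Theorem~\ref{thm:existence} characterizes the forcing terms for which
\eqref{TWE} is solvable, and Theorem~\ref{thm:bounds} locates the threshold for
a-priori bounds.
\item Theorem~\ref{thm:continua} and
Corollaries~\ref{cor:class}--\ref{cor:two} describe the continuation from
$f_1=0$ to $f_1\neq0$.
\item Theorem~\ref{thm:waves} provides non-constant solutions for $f_1=0$ and
$\omega\neq0$.
\end{itemize}

The spaces $L^p$, $C^1$, $H^\alpha$, $W^{k,p}$ consist of complex valued
$2\pi$-periodic functions or distributions and are regarded as real Banach
spaces. The norm of $L^p(0,2\pi)$ is $\|\cdot\|_p$. We set
\[
W^{-2,3}=\{g-g'':g\in L^3\},\qquad \|g-g''\|_{W^{-2,3}}=\|g\|_3 .
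\]
This space contains $H^{-\alpha}$ for $\alpha\leq\frac{11}{6}$, all periodic
measures, and their first derivatives. A \emph{solution} of \eqref{TWE} is a
function $u\in L^3$ that satisfies the equation in the sense of distributions.
The condition $u\in L^3$ says precisely that the cubic term is integrable.

\begin{Theorem}\label{thm:existence}
Let $d\in\R\setminus\{0\}$, $\zeta,\omega\in\R$, and let $f$ be a
$2\pi$-periodic distribution. Then \eqref{TWE} has a solution if and only if
$f\in W^{-2,3}$. All solutions belong to $H^1$ if $f\in H^{-1}$, and to $H^2$
if $f\in L^2$.
\end{Theorem}

The existence proof in \cite{GJKR} rests on a-priori bounds. The next theorem
shows how far such bounds extend.

\begin{Theorem}\label{thm:bounds}
Let $d\in\R\setminus\{0\}$ and $\zeta,\omega\in\R$.
\begin{itemize}
\item[(i)] If $d<0$ and $f$ ranges over a bounded subset of $W^{-2,3}$, then
the solutions of \eqref{TWE} are bounded in $L^3$.
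\item[(ii)] If $f$ ranges over a compact subset of $H^{-1}$, then the solutions
of \eqref{TWE} are bounded in $H^1$.
\item[(iii)] If $d>0$, there are smooth forcing terms $f^{(k)}$ with solutions
$u^{(k)}$ such that $\|u^{(k)}\|_2\to\infty$, while $f^{(k)}$ is bounded in
$H^{-1}$ and tends to $0$ in $H^{-\alpha}$ for every $\alpha>1$.
\end{itemize}
\end{Theorem}

Thus for $d>0$ there is no a-priori bound on any neighborhood of $0$ in
$W^{-2,3}$. In its place we construct a continuous integer valued function on
the set of large solutions which tends to infinity with their size. This
strategy goes back to Capietto, Mawhin and Zanolin \cite{CMZ90}, see also
\cite{MRZ}. For a real scalar equation they use the rotation number in the
phase plane. Our phase space is $\C^2$, and $\C^2\setminus\{0\}$ is simply
connected, so that number is not available. We glue together two winding
numbers, each of which is defined for only a part of the large solutions.

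\subsection{One-sided continuation}

Let $f=f_0+f_1e$ with $f_0,f_1\in\R$. Constant solutions for $f_1=0$ are called
\emph{trivial}. They are the zeros of
\[
p(z)=(\zeta-\iu-|z|^2)z+\iu f_0,\qquad z\in\C .
\]
Through $\rho=|z|^2$ and $z=-\iu f_0/(\zeta-\iu-\rho)$ they correspond
one-to-one to the real roots of the cubic
\[
q(\rho)-f_0^2,\qquad\text{where}\quad q(\rho)=\rho\bigl(1+(\zeta-\rho)^2\bigr).
\]
For $\zeta\leq\sqrt3$ the function $q$ is strictly increasing on $[0,\infty)$.
For $\zeta>\sqrt3$ it has the critical points
$\rho_\pm=\frac13(2\zeta\pm\sqrt{\zeta^2-3})\in(0,\zeta)$. Hence there is more
than one trivial solution exactly if
\begin{equation}\label{bistable}
\zeta>\sqrt3\quad\text{and}\quad q(\rho_+)\leq f_0^2\leq q(\rho_-).
\end{equation}
Since $\partial_\zeta q=2\rho(\zeta-\rho)$, both critical values $q(\rho_\pm)$
increase strictly with $\zeta$, starting from $8/\sqrt{27}$ at $\zeta=\sqrt3$.

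\begin{Definition}\label{def:index}
The index $\ind(z)$ of a trivial solution $z$ is $1$ if $q-f_0^2$ changes sign
from negative to positive at $|z|^2$, it is $-1$ for the opposite sign change,
and it is $0$ if there is no sign change.
\end{Definition}

A unique trivial solution has index $1$. If there are exactly two, their
indices are $1$ (simple root) and $0$ (double root). If there are three, we
label them so that $|z_1|<|z_2|<|z_3|$, and their indices are $1,-1,1$.

For a solution $u_0$ at $f_1=0$ let $\cC^+(u_0)$ be the connected component of
$(0,u_0)$ in the set of all solutions $(f_1,u)\in[0,\infty)\times L^3$. We write
$\pr_1(f_1,u)=f_1$.

\begin{Theorem}\label{thm:continua}
Let $d\in\R\setminus\{0\}$, $\zeta,\omega,f_0\in\R$ and $e\in W^{-2,3}$. Let
$u_0$ be any solution of \eqref{TWE} for $f_1=0$. Then $\cC^+=\cC^+(u_0)$ has
exactly one of the following properties:
\begin{itemize}
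\item[(a)] $\cC^+$ is \emph{global}, that is, $\pr_1(\cC^+)=[0,\infty)$;
\item[(b)] $\cC^+$ is compact and
$\displaystyle\sum_{z\in\C:\ (0,z)\in\cC^+}\ind(z)=0$.
\end{itemize}
If $d<0$ or $e\in H^{-1}$, then $\cC^+\cap([0,M]\times L^3)$ is compact for
every $M>0$. The analogous statements hold for the component $\cC^-(u_0)$ in
$(-\infty,0]\times L^3$.
\end{Theorem}

\begin{Remark}
($\alpha$) For $e\in L^2$ the topologies of $\R\times L^3$ and $\R\times H^2$
agree on the solution set, cf.\ Section~\ref{sec:bounds}. In the setting of
\cite{GJKR} our continua are therefore the ones studied there.\\
($\beta$) A trivial solution that is non-degenerate in the sense of
\cite{GJKR} corresponds to a simple root \cite[Lemma~4]{GJKR}, so it has index
$\pm1$. In case (b) its continuum must then return to another \emph{trivial}
solution, of opposite index. The alternative in \cite[Theorem~6]{GJKR} leaves
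open that the continuum closes up through non-trivial solutions alone.
\end{Remark}

\begin{Corollary}\label{cor:class}
Let $d\in\R\setminus\{0\}$, $\zeta,\omega,f_0\in\R$ and $e\in W^{-2,3}$.
\begin{itemize}
\item[(i)] If there are at most two trivial solutions and $z$ is the one of
index $1$, then $\cC^+(z)$ is global. This applies to the unique trivial
solution whenever \eqref{bistable} fails, in particular if $\zeta\leq\sqrt3$ or
$f_0^2\leq8/\sqrt{27}$.
\item[(ii)] If there are three trivial solutions, then either $\cC^+(z_1)$,
$\cC^+(z_2)$, $\cC^+(z_3)$ are all global, or $\cC^+(z_2)$ is compact and
coincides with one of $\cC^+(z_1)$, $\cC^+(z_3)$, while the other one is
global.
\end{itemize}
The same holds for $\cC^-$.
\end{Corollary}

Part (i) contains \cite[Corollary~8]{GJKR}, whose hypotheses force uniqueness
among all solutions at $f_1=0$. Our criterion involves neither $d$ nor
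$\omega$. The next result says that $z_2$ cannot change its partner in (ii)
along a family of compact continua.

\begin{Corollary}\label{cor:threshold}
Fix $d,\omega,f_0,e$ as above and suppose that there are three trivial
solutions for every $\zeta\in[\zeta_a,\zeta_b]$. Assume that $\cC^+(z_2)$ is
compact at both endpoints, and that it contains $(0,z_1)$ at one endpoint and
$(0,z_3)$ at the other. Then there is $\zeta^*\in(\zeta_a,\zeta_b)$ at which
all three continua $\cC^+(z_j)$ are global.
\end{Corollary}

\subsection{Two-sided continuation}

Let $\cC(u_0)$ be the component of $(0,u_0)$ in the set of all solutions in
$\R\times L^3$. The following statement needs no symmetry of $e$.

\begin{Corollary}\label{cor:two}
For all $d\in\R\setminus\{0\}$, $\zeta,\omega,f_0\in\R$ and $e\in W^{-2,3}$
there is a trivial solution $z$ with $\pr_1(\cC(z))=\R$.
\end{Corollary}

\subsection{Non-trivial solutions of non-zero speed}

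In \cite[Section~2.2]{GJKR} it is left open whether non-trivial solutions exist
for $f_1=0$ and $\omega\neq0$, and it is suggested that there may be none. They
do exist.

\begin{Theorem}\label{thm:waves}
For every sufficiently small $|\omega|>0$ there are parameters
\[
d=\tfrac12+O(\omega^2),\qquad\zeta=\tfrac54+O(\omega^2),\qquad
f_0=\tfrac{\sqrt5}{2}+O(\omega^2)
\]
for which \eqref{TWE} with $f=f_0$ has a non-constant solution. In $H^2$ it has
the expansion
\[
u(s)=z\Bigl(1+\omega\Bigl[\tfrac{16}{5\sqrt5}(1+2\iu)\cos s
-\tfrac85(2+\iu)\sin2s\Bigr]+O(\omega^2)\Bigr),
\]
where $z$ is the unique trivial solution, and $|z|^2=\frac54$.
\end{Theorem}

\begin{Remark}
($\alpha$) Consequently Corollary~\ref{cor:class}(i) cannot be derived from
uniqueness at $f_1=0$, even for $\omega\neq0$.\\
($\beta$) The waves come from a $1{:}2$ resonance of two Fourier modes. This
mechanism is classical for systems with $O(2)$ symmetry \cite{AGH,Dangelmayr}.
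For the LLE, this resonance and drifting asymmetric states appear in the
largely numerical studies \cite{PR2,PR1}. What we verify is the sign condition
on the quadratic coefficients that produces traveling waves.\\
($\gamma$) We do not address two other questions from \cite{GJKR}: the
existence of non-even solutions for $f_1=\omega=0$, and the local branching
from solutions of period $2\pi/j$ when $j$ does not divide $k_1$.
\end{Remark}

\section{Comparison with Numerical Results}\label{sec:num}

The simulations in \cite[Section~3]{GJKR} use $d=-0.1$, $f_0=2$,
$e(s)=\eu^{\iu s}$ and $\omega\in\{0,1\}$. For these values
\cite[Corollary~8]{GJKR} requires $|\zeta|>7\cdot10^6$.

For $\omega=1$ and $\zeta\in\{2.4,\,2.6,\,4.2\}$ it is conjectured there that
the continuum of the trivial solution extends to all $f_1\in\R$. We have
$q(\rho_-)=3.91\ldots<4$ at $\zeta=2.7$ and $q(\rho_+)\geq\rho_+>4$ at
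$\zeta=4.2$. By monotonicity \eqref{bistable} fails for all $\zeta\leq2.7$ and
all $\zeta\geq4.2$. Hence Corollary~\ref{cor:class}(i) proves the conjecture,
and it does so for every $d$, $\omega$ and $e$.

For $\omega=1$ and $\zeta\in\{2.8,\,3.0,\ldots,4.0\}$ the computations show a
loop through $z_2$ and one of $z_1,z_3$, together with an apparently unbounded
branch through the remaining trivial solution. By
Corollary~\ref{cor:class}(ii) these are the only possible configurations with a
compact continuum through a trivial solution. The computed loop changes from
$z_1$ to $z_3$ between $\zeta=3.1344$ and $\zeta=3.1359$. If these computed
loops are complete components, then Corollary~\ref{cor:threshold} yields an
intermediate detuning at which the continuum through $z_2$ is unbounded.

\section{Proof of a-priori bounds}\label{sec:bounds}

Let $Lu=-du''+\iu\omega u'+(\zeta-\iu)u$. The symbol $dk^2-\omega k+\zeta-\iu$
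has no real zero, so $L$ is invertible on periodic distributions and maps
$H^{\alpha+2}$ isomorphically onto $H^\alpha$. Its inverse is the convolution
with a continuous, piecewise smooth Green's function. Therefore
$L^{-1}:L^1\to W^{2,1}\subset C^1$ is bounded. Moreover,
$L^{-1}(1-\partial_s^2)$ and $(1-\partial_s^2)^{-1}L$ are convolutions with
finite measures, so $L:L^3\to W^{-2,3}$ is an isomorphism. Equation \eqref{TWE}
is equivalent to
\begin{equation}\label{FP}
u=K(u)+w,\qquad K(u)=L^{-1}(|u|^2u),\quad w=-\iu L^{-1}f .
\end{equation}
The map $K:L^3\to W^{2,1}$ is continuous and bounded on bounded sets. In
particular $K:L^3\to L^3$ is compact.

If $f\in H^{-1}$, then $w\in H^1$ and hence $u\in H^1$. Testing \eqref{TWE} with
$\bar u$ and taking imaginary parts then gives
\begin{equation}\label{mass}
\|u\|_2^2=\RT\langle f,\bar u\rangle .
\end{equation}
If $f\in L^2$, then $|u|^2u\in L^2$ and $u\in H^2$. The same bootstrap shows
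that solutions which converge in $L^3$, with forcing terms converging in $L^2$,
converge in $H^2$.

We next remove the rough part of $u$. Let $f$ range over a bounded subset of
$W^{-2,3}$, and let $\Pi$ be either $0$ or the convolution with a Fej\'er
kernel. For a solution $u$ put
\begin{equation}\label{split}
h=|d|^{-1/2}(w-\Pi w),\qquad
v=|d|^{-1/2}u-h=|d|^{-1/2}\bigl(K(u)+\Pi w\bigr)\in W^{2,1}.
\end{equation}
Then $Lv=|d|\,|v+h|^2(v+h)+|d|^{-1/2}L\Pi w$. With $\beta=\omega/d$ this reads
\begin{equation}\label{veq}
v''-\iu\beta v'+\sign(d)|v|^2v=r,\qquad
|r|\leq5|v|^2|h|+3|h|^3+C(1+|v|).
\end{equation}
Here we used that $L\Pi w$ is uniformly bounded and that
\[
\bigl||v+h|^2(v+h)-|v|^2v\bigr|\leq3|v|^2|h|+3|v||h|^2+|h|^3
\leq5|v|^2|h|+3|h|^3 .
\]
Constants $C$ may depend on $d,\zeta,\omega,\Pi$ and on the set of forcing
terms, but not on the solution.

For $d>0$ we shall see that a large $v$ is, after rescaling, close to a motion
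in the central force field $-|U|^2U$. For a $C^1$-function $V:\R\to\C$ define
energy and angular momentum by
\[
E_V=2|V'|^2+|V|^4,\qquad J_V=\IT(\overline VV').
\]

\begin{Definition}
Let $0<\eps<1$. A $T$-periodic function $V\in W^{2,1}_{\mathrm{loc}}(\R)$ is an
\emph{$\eps$-orbit of period $T$} if for all $t\in\R$
\[
1-\eps\leq E_V(t)\leq1,\qquad|J_V(t)-J_V(0)|\leq\eps,\qquad
\int_t^{t+1}\bigl|V''+|V|^2V\bigr|\leq\eps .
\]
\end{Definition}

From now on $I$ is a compact metric space, $\lambda\mapsto f^\lambda$ is a
continuous map from $I$ to $W^{-2,3}$, $w^\lambda=-\iu L^{-1}f^\lambda$, and
\[
\cS_I=\{(\lambda,u)\in I\times L^3:u=K(u)+w^\lambda\}.
\]
The set $\cS_I$ is closed, and its closed bounded subsets are compact. Once
$\Pi$ is chosen, we define the \emph{amplitude} of $(\lambda,u)\in\cS_I$ as
$A=\max E_v^{1/4}$. By \eqref{split}, $v\in C^1$ depends continuously on
$(\lambda,u)$. Hence $A$ is continuous. Also by \eqref{split}, a subset of
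$\cS_I$ is bounded if and only if $A$ is bounded on it.

\begin{Lemma}\label{lem:orbit}
Let $d>0$ and $0<\eps<1$. One can choose $\Pi$ and $A_\eps\geq1$ such that for
every $(\lambda,u)\in\cS_I$ with $A\geq A_\eps$ the function
$V(t)=A^{-1}v(t/A)$ is an $\eps$-orbit of period $2\pi A$.
\end{Lemma}

\begin{proof}
Fej\'er means converge uniformly on compact subsets of $L^3$. We can thus fix
$\Pi$ with $5\|h\|_1\leq\eps/8$ for all $\lambda\in I$. By construction
$\max E_V=1$, so $|V|,|V'|\leq1$, and
\[
V''-\iu\beta A^{-1}V'+|V|^2V=R,\qquad R(t)=A^{-3}r(t/A).
\]
For $A\geq1$ we get from \eqref{veq} and $|v|\leq A$ that
\[
\int_0^{2\pi A}|R|\,dt=A^{-2}\|r\|_1\leq5\|h\|_1+CA^{-1}.
\]
Choose $A_\eps\geq1$ so large that for $A\geq A_\eps$ this is at most $\eps/4$
and $|\beta|/A\leq\eps/2$. The third property of an $\eps$-orbit follows at
once. The first two follow by integrating
\[
E_V'=4\RT(\overline{V'}R),\qquad
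\Bigl(J_V-\frac{\beta}{2A}|V|^2\Bigr)'=\IT(\overline VR)
\]
over intervals of length at most $2\pi A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
(i) Take $\Pi=0$ and set $Y=\|v'\|_2^2+\|v\|_4^4$. Testing \eqref{veq} with
$-\bar v$ and using H\"older's inequality we find
\[
Y\leq|\beta|\|v'\|_2\|v\|_2+5\|h\|_3\|v\|_\infty^{1/3}\|v\|_4^{8/3}
+3\|h\|_3^3\|v\|_\infty+C(\|v\|_1+\|v\|_2^2).
\]
Since $\|h\|_3\leq C$ and $\|v\|_\infty\leq C(1+Y)^{1/2}$, the right-hand side
is at most $C(1+Y)^{5/6}$. So $Y$ is bounded, and $u=|d|^{1/2}(v+h)$ is bounded
in $L^3$.

\smallskip\noindent
(ii) Now $w$, and with it $h$, is bounded in $H^1$. For $d<0$ the claim follows
from (i) and \eqref{FP}. For $d>0$ let $I$ be the given compact set and apply
Lemma~\ref{lem:orbit} with $\eps=\frac1{10}$. It suffices to bound $A$. Let
$A\geq A_\eps$ and $T=2\pi A$. Integration by parts gives
$\int_0^T|V'|^2\leq\int_0^T|V|^4+2\eps T$, and therefore
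\[
(1-\eps)T\leq\int_0^TE_V\,dt\leq3\int_0^T|V|^4\,dt+4\eps T .
\]
Thus $\int_0^T|V|^2\geq\int_0^T|V|^4\geq T/6$, which means
$\|v\|_2^2\geq\frac\pi3A^2$. Consequently
\[
\sqrt d\,A-C\leq\|u\|_2\leq CA,\qquad\|u\|_{H^1}\leq CA^2 .
\]
Suppose that $A\to\infty$ along a sequence of solutions. Then $A^{-2}u$ is
bounded in $H^1$ and tends to $0$ in $L^2$, so it tends to $0$ weakly in $H^1$.
Along a subsequence $f$ converges strongly in $H^{-1}$. Now \eqref{mass} yields
$A^{-2}\|u\|_2^2\to0$, which contradicts the lower bound for $\|u\|_2$.

\smallskip\noindent
(iii) For large $k\in\N$ take
$u^{(k)}=f^{(k)}=\sqrt{dk^2-\omega k+\zeta}\;\eu^{\iu ks}$.
\end{proof}

\section{Proof of existence (Theorem~\ref{thm:existence})}\label{sec:existence}

The following proposition replaces a-priori bounds in all degree arguments.

\begin{Proposition}\label{prop:clopen}
Let $d\neq0$. Every bounded subset of $\cS_I$ is contained in a set
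$\cU\subset\cS_I$ which is compact and relatively open in $\cS_I$.
\end{Proposition}

To prepare the proof we collect some facts on the solutions of
\begin{equation}\label{central}
U''+|U|^2U=0,\qquad E_U\equiv1,\qquad|J_U|\equiv\kappa .
\end{equation}
The function $y=|U|^2$ satisfies
\[
y''=1-3y^2,\qquad\tfrac12(y')^2+y^3-y=-2\kappa^2 .
\]
On $[0,\infty)$ the potential $y^3-y$ has the single critical point
$c=3^{-1/2}$, a non-degenerate minimum with value $-2c^3$. Hence
$\kappa\leq\kappa_*:=c^{3/2}$. For $0\leq\kappa<\kappa_*$ the point $(y,y')$
runs clockwise along a closed orbit around the center $(c,0)$. Its minimal
period $\ell(\kappa)$ is continuous on $[0,\kappa_*)$. For any $C^1$-function
$V$ write
\[
\Gamma_V=|V|^2-c-\iu\,(|V|^2)' .
\]
Then the solutions of \eqref{central} have the following properties.
\begin{itemize}
\item[(P1)] If $0\leq\kappa<\kappa_*$, then $\Gamma_U$ has no zero, and its
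argument increases by $2\pi$ over every interval of length $\ell(\kappa)$.
\item[(P2)] If $0<\kappa<\kappa_*$, then $U$ has no zero, and over every
interval of length $\ell(\kappa)$ its argument changes by
$\sign(J_U)\Phi(\kappa)$, where
$\Phi(\kappa)=\int_0^{\ell(\kappa)}\kappa/y\,dt>0$.
\end{itemize}

What matters is that the angle $\Phi$ is not constant, as is familiar from
Bertrand's theorem on central forces. As $\kappa\uparrow\kappa_*$ we have
$y\to c$ uniformly and $\ell(\kappa)\to2\pi/\sqrt{6c}$, so that
$\Phi(\kappa)\to2\pi/\sqrt6$. For $\kappa\downarrow0$ consider the solution
$U_\kappa$ with $U_\kappa(0)=(\max y)^{1/2}$ and
$U_\kappa'(0)=\iu\kappa/U_\kappa(0)$. It converges locally uniformly to the
real solution $U_0$ with $U_0(0)=1$, $U_0'(0)=0$, and $U_0(\ell(0))=-1$. Since
$U_\kappa(\ell(\kappa))=\eu^{\iu\Phi(\kappa)}U_\kappa(0)$, we get
$\eu^{\iu\Phi(\kappa)}\to-1$ and thus $\liminf_{\kappa\downarrow0}\Phi(\kappa)
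\geq\pi$. Because $\frac1{\sqrt6}<\frac37<\frac12$, we can fix
$0<\kappa_1<\kappa_2<\kappa_*$ with
\begin{equation}\label{twist}
\frac{\Phi(\kappa_2)}{2\pi}<\frac37<\frac{\Phi(\kappa_1)}{2\pi}.
\end{equation}

For an $\eps$-orbit $V$ of period $T$ set $\kappa(V)=|J_V(0)|$. If $\Gamma_V$
has no zero, let $n(V)$ be its winding number about $0$ on $[0,T]$. This number
counts the radial oscillations of $V$. If $V$ has no zero, let $m(V)$ be the
absolute value of its winding number about $0$ on $[0,T]$.

\begin{Lemma}\label{lem:winding}
There is $\eps\in(0,1)$ such that every $\eps$-orbit $V$, of any period $T$,
has the following properties.
\begin{itemize}
\item[(a)] If $\kappa(V)\geq\kappa_1$, then $V$ has no zero and
$m(V)\geq\eps T$.
\item[(b)] If $\kappa(V)\leq\kappa_2$, then $\Gamma_V$ has no zero and
$n(V)\geq\eps T$.
\item[(c)] If $\kappa(V)=\kappa_1$, then $3n(V)<7m(V)$. If
$\kappa(V)=\kappa_2$, then $7m(V)<3n(V)$.
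\end{itemize}
\end{Lemma}

\begin{proof}
Property (a) holds for all $\eps\leq\kappa_1/(4\pi)$. Indeed, then
$|J_V|\geq\kappa_1/2$ everywhere. So $V$ has no zero, $J_V$ has one sign, and
$2\pi m(V)=\int_0^T|J_V|\,|V|^{-2}dt\geq\kappa_1T/2$.

Suppose that (b) or (c) fails for $\eps_k$-orbits $V_k$ of periods $T_k$, where
$\eps_k\to0$. We may assume that $\kappa(V_k)\to\kappa\in[0,\kappa_2]$ and,
after complex conjugation, that $J_{V_k}(0)\geq0$. Let $(t_k)$ be any real
sequence. Along a subsequence the data $(V_k(t_k),V_k'(t_k))$ converge. By
Gronwall's inequality $V_k(t_k+\cdot)$ then converges in
$C^1_{\mathrm{loc}}(\R)$ to a solution $U$ of \eqref{central} with
$J_U=\kappa$.

Since $(t_k)$ was arbitrary, (P1) implies that $\Gamma_{V_k}$ has no zero for
large $k$, and that a continuous argument $\phi_k$ of $\Gamma_{V_k}$ satisfies
\[
\phi_k(t+\ell(\kappa))-\phi_k(t)\to2\pi\qquad\text{uniformly in }t\in\R .
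\]
The function $\phi_k(t)-2\pi n(V_k)t/T_k$ is $T_k$-periodic. The mean value of
the left-hand side over $[0,T_k]$ therefore equals
$2\pi n(V_k)\ell(\kappa)/T_k$, and we obtain
\[
n(V_k)/T_k\to1/\ell(\kappa)>0 .
\]
So (b) holds for large $k$. Hence it is (c) that fails, and
$\kappa(V_k)=\kappa\in\{\kappa_1,\kappa_2\}$ for large $k$. Applying the same
reasoning to the argument of $V_k$, with (P2) in place of (P1), we get
$m(V_k)/T_k\to\Phi(\kappa)/(2\pi\ell(\kappa))$. Thus
$m(V_k)/n(V_k)\to\Phi(\kappa)/(2\pi)$. By \eqref{twist}, (c) holds for large
$k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clopen}]
For $d<0$ we can take $\cU=\cS_I$ by Theorem~\ref{thm:bounds}(i). Let $d>0$.
Take $\eps$ from Lemma~\ref{lem:winding} and then $\Pi$ and $A_\eps$ from
Lemma~\ref{lem:orbit}. All sets below are subsets of $\cS_I$.

\smallskip\noindent
Step 1. We construct a continuous function $N:\{A\geq A_\eps\}\to\Z$ with
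$N\geq2\pi\eps A$. On $\{A\geq A_\eps\}$ the number
$\kappa=\kappa(V)=A^{-3}|J_v(0)|$ is continuous. The $2\pi$-periodic loops
\[
V(As)=A^{-1}v(s),\qquad
\Gamma_V(As)=A^{-2}|v(s)|^2-c-\iu A^{-3}(|v|^2)'(s)
\]
depend continuously on $(\lambda,u)$ in the supremum norm. By
Lemma~\ref{lem:winding}(a),(b), the integer $m=m(V)$ is thus continuous on the
part where $\kappa\geq\kappa_1$, and $n=n(V)$ is continuous on the part where
$\kappa\leq\kappa_2$. Define
\[
N=\begin{cases}
3n&\text{if }\kappa\leq\kappa_1,\\
\min\{3n,7m\}&\text{if }\kappa_1\leq\kappa\leq\kappa_2,\\
7m&\text{if }\kappa\geq\kappa_2 .
\end{cases}
\]
The three formulas are continuous on three closed sets, and by
Lemma~\ref{lem:winding}(c) they agree on the overlaps. So $N$ is continuous,
and $N\geq\eps T=2\pi\eps A$.

\smallskip\noindent
Step 2. Choose $A_1>A_\eps$ such that the given bounded set lies in
$\{A<A_1\}$. Let $N_1$ be an upper bound for $N$ on the compact set
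$\{A_\eps\leq A\leq A_1\}$. Then
\[
\cU:=\{A\leq A_\eps\}\cup\{A\geq A_\eps,\ N\leq N_1\}
=\{A<A_1\}\cup\{A>A_\eps,\ N\leq N_1\}.
\]
By the first expression and Step~1, $\cU$ is closed and bounded, hence compact.
By the second it contains the given set, and it is relatively open because $N$
is locally constant.
\end{proof}

We use the proposition in the following way. Let $I$ be a compact interval,
$\Psi_\lambda(u)=u-K(u)-w^\lambda$, and let $\cU\neq\emptyset$ be compact and
relatively open in $\cS_I$. Then $\cU$ has positive distance from the closed set
$\cS_I\setminus\cU$. So there is a bounded, relatively open set
$\cO\subset I\times L^3$ with
\begin{equation}\label{isolating}
\cO\cap\cS_I=\overline{\cO}\cap\cS_I=\cU .
\end{equation}
Write $\cO_\lambda=\{u:(\lambda,u)\in\cO\}$. The general homotopy invariance of
the Leray-Schauder degree \cite[Chapter~4]{AM} states that
\begin{equation}\label{homotopy}
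\deg(\Psi_\lambda,\cO_\lambda,0)\ \text{ does not depend on }\lambda\in I .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
If $u$ is a solution, then $w=u-K(u)\in L^3$ and $f=\iu Lw\in W^{-2,3}$. The
regularity statements were shown at the beginning of Section~\ref{sec:bounds}.

Conversely, let $f\in W^{-2,3}$, $I=[0,1]$ and $f^\lambda=\lambda f$. By
\eqref{mass} the only zero of $\Psi_0$ is $u=0$. Its local degree is $1$, since
$\|K(u)\|_3\leq C\|u\|_3^3$. Take $\cU\ni(0,0)$ from
Proposition~\ref{prop:clopen} and $\cO$ as in \eqref{isolating}. Then
\eqref{homotopy} gives $\deg(\Psi_1,\cO_1,0)=1$, so $\Psi_1$ has a zero.
\end{proof}

\section{Proof of the continuation results}\label{sec:cont}

In this section $\lambda=f_1$ and $f^\lambda=f_0+\lambda e$. The map $\Psi_0$
commutes with the shifts $u\mapsto u(\cdot-\sigma)$. For this reason its
non-constant zeros do not contribute to the degree.

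\begin{Lemma}\label{lem:degree}
Let $\Omega\subset L^3$ be bounded and open with $\Psi_0\neq0$ on
$\partial\Omega$. Then $\deg(\Psi_0,\Omega,0)$ is the sum of the indices of the
trivial solutions in $\Omega$.
\end{Lemma}

\begin{proof}
By Proposition~\ref{prop:equivariant} in the appendix the degree equals the
Brouwer degree $\deg(p,\Omega\cap\C,0)$. It remains to see that the local
degree of $p$ at a zero $z$ is $\ind(z)$. With $\rho=|z|^2$ we have
\[
\det Dp(z)=|\zeta-\iu-2\rho|^2-\rho^2=q'(\rho),
\]
which settles the case of simple roots. The cubic has at most one multiple
root. The indices add up to $1$, and so do the local degrees, because $p$ is
homotopic to $-|z|^2z$ on large circles. Hence the two numbers also agree at a
multiple root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continua}]
Properties (a) and (b) exclude each other. Assume that (a) fails. As
$\pr_1(\cC^+)$ is an interval containing $0$, it lies in $[0,M)$ for some $M>0$.
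Put $I=[0,M]$, so that $\cC^+$ is a component of $\cS_I$.

\smallskip\noindent
Step 1. Proposition~\ref{prop:clopen} provides a compact, relatively open set
$\cU_0\subset\cS_I$ containing $(0,u_0)$. The connected set $\cC^+$ lies in
$\cU_0$, and being closed it is compact.

\smallskip\noindent
Step 2. Let $\mathcal B\subset\cU_0$ consist of the points with $f_1=M$ and of
the trivial solutions $(0,z)\in\cU_0\setminus\cC^+$. This set is compact and
disjoint from $\cC^+$. In a compact metric space each component is the
intersection of the open and closed sets that contain it. Hence there is an
open and closed subset $\cU$ of $\cU_0$ with $\cC^+\subset\cU$ and
$\cU\cap\mathcal B=\emptyset$. Choose $\cO$ as in \eqref{isolating}. Then
$\Psi_M$ has no zero in $\cO_M$, and the trivial solutions in $\cO_0$ are
exactly those on $\cC^+$. By Lemma~\ref{lem:degree} and \eqref{homotopy},
\[
\sum_{z\in\C:\ (0,z)\in\cC^+}\ind(z)=\deg(\Psi_0,\cO_0,0)
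=\deg(\Psi_M,\cO_M,0)=0 .
\]
This proves (b).

\smallskip
The additional compactness statement follows from
Theorem~\ref{thm:bounds}(i),(ii). For $\cC^-$ replace $e$ by $-e$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
In case (i) every set of trivial solutions that contains $z$ has index sum $1$,
so (b) is impossible. In case (ii) the only non-empty sets with index sum $0$
are $\{z_1,z_2\}$ and $\{z_2,z_3\}$. If one of the three continua is not
global, then it is compact and its trivial solutions form one of these pairs.
The continuum of the third trivial solution then has index sum $1$ and is
global.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
For $j\in\{1,3\}$ let $Z_j$ be the set of $\zeta\in[\zeta_a,\zeta_b]$ for which
$\cC^+(z_2)$ is compact and contains $(0,z_j)$. These sets are non-empty, and
they are disjoint by Corollary~\ref{cor:class}(ii). We show that they are
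relatively open.

Let $\hat\zeta\in Z_j$, and take $M$ and $\cO$ for $\cC^+(z_2)$ from the proof
of Theorem~\ref{thm:continua}. The closed bounded set
$\partial\cO\cup(\overline\cO\cap\{f_1=M\})$ contains no solution. Since $K$ is
compact, $\|\Psi_{f_1}(u)\|_3$ has a positive lower bound on it. By the
resolvent identity $\Psi$ depends continuously on $\zeta$, uniformly on bounded
sets. So this set contains no solution for $\zeta$ near $\hat\zeta$ either. The
trivial solutions are continuous in $\zeta$. Hence $(0,z_2)$ stays in $\cO$ and
$(0,z_{4-j})$ stays outside $\overline\cO$. It follows that $\cC^+(z_2)$ stays
in $\cO$, so it is compact and misses $(0,z_{4-j})$. By
Corollary~\ref{cor:class}(ii) we conclude that $\zeta\in Z_j$.

Since $[\zeta_a,\zeta_b]$ is connected, it contains some
$\zeta^*\notin Z_1\cup Z_3$. There the first option of
Corollary~\ref{cor:class}(ii) holds.
\end{proof}

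\begin{proof}[Proof of Corollary~\ref{cor:two}]
We are done if $\cC^+(z)$ and $\cC^-(z)$ are both global for some trivial
solution $z$. Otherwise Corollary~\ref{cor:class} shows that there are three
trivial solutions, and that each of $z_1,z_3$ is joined to $z_2$ by a compact
one-sided continuum. Then $\cC(z_2)$ contains all the sets $\cC^\pm(z_j)$. For
each sign at least one of them is global.
\end{proof}

\section{Proof of Theorem~\ref{thm:waves}}\label{sec:waves}

\noindent
Step 1. We rewrite the equation. With unknowns $\gamma,\delta\in\R$ put
\[
d=\tfrac12+\omega\delta,\qquad\zeta=\tfrac54+\omega\gamma,\qquad
f_0=\sqrt{q(\tfrac54)},\qquad z=\frac{-\iu f_0}{\zeta-\iu-\frac54}.
\]
Then $z$ is a trivial solution with $|z|^2=\frac54$, and it is the only one as
long as $\zeta\leq\sqrt3$. For $u=z(1+x_1+\iu x_2)$ with an $\R^2$-valued
function $x=(x_1,x_2)$, equation \eqref{TWE} with $f=f_0$ becomes
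\begin{equation}\label{system}
\cM x+\omega(-\delta x''+\gamma x+\mathsf Jx')
-\tfrac54Q(x,x)-\tfrac54|x|^2x=0,
\end{equation}
where
\[
\cM=-\frac12\partial_s^2+\begin{pmatrix}-\frac52&1\\-1&0\end{pmatrix},\qquad
\mathsf J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
Q(x,y)=\begin{pmatrix}3x_1y_1+x_2y_2\\x_1y_2+x_2y_1\end{pmatrix}.
\]
On the Fourier mode $\eu^{\iu ks}$ the operator $\cM$ acts as a matrix with
determinant $\frac14(k^2-1)(k^2-4)$. For $k=1,2$ this matrix has the right and
left null vectors
\[
\xi_1=(1,2),\quad\eta_1=(1,-2),\qquad\xi_2=(2,1),\quad\eta_2=(2,-1).
\]
Let $Z\subset H^2$ be the $L^2$-orthogonal complement of $\ker\cM$. Then $\cM$
maps $Z$ isomorphically onto the space of $\R^2$-valued $g\in L^2$ whose
Fourier coefficients satisfy
$\eta_1\cdot\hat g_1=\eta_2\cdot\hat g_2=0$. These are four real conditions.

\smallskip\noindent
Step 2. We rescale. Insert $x=\omega X$ with
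\[
X=2a\,\xi_1\cos s-2b\,\xi_2\sin2s+\omega Y,\qquad a,b\in\R,\quad Y\in Z,
\]
into \eqref{system} and divide by $\omega^2$. This gives
\[
G:=\cM Y-\delta X''+\gamma X+\mathsf JX'-\tfrac54Q(X,X)
-\tfrac54\omega|X|^2X=0 .
\]
The map $G$ is smooth in $(Y,a,b,\gamma,\delta,\omega)\in Z\times\R^5$ with
values in $L^2$. At $\omega=0$ it has the form $\cM Y+g$, where $g$ depends only
on $(a,b,\gamma,\delta)$. With $\mu_k=\gamma+k^2\delta$ we find
\begin{align*}
\hat g_1&=\mu_1a\,\xi_1+\iu a\,\mathsf J\xi_1-\tfrac52\iu ab\,Q(\xi_1,\xi_2),\\
\hat g_2&=\iu\mu_2b\,\xi_2-2b\,\mathsf J\xi_2-\tfrac54a^2Q(\xi_1,\xi_1).
\end{align*}
Here $\mathsf J\xi_1=(-2,1)$, $\mathsf J\xi_2=(-1,2)$, $Q(\xi_1,\xi_2)=(8,5)$
and $Q(\xi_1,\xi_1)=(7,4)$. Therefore
\begin{equation}\label{reduced}
\eta_1\cdot\hat g_1=-3\mu_1a+\iu a(5b-4),\qquad
\eta_2\cdot\hat g_2=8b-\tfrac{25}2a^2+3\iu\mu_2b .
\end{equation}

\smallskip\noindent
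Step 3. We solve $G=0$. Both expressions in \eqref{reduced} vanish at
\[
\gamma=\delta=0,\qquad b=\tfrac45,\qquad a=\tfrac8{5\sqrt5}.
\]
For these values there is a unique $Y\in Z$ with $\cM Y+g=0$. At this point the
Jacobian of the four real and imaginary parts in \eqref{reduced} with respect
to $(\mu_1,b,a,\mu_2)$ is triangular, with the non-zero diagonal entries
$-3a,\,5a,\,-25a,\,3b$. The linear map $(\gamma,\delta)\mapsto(\mu_1,\mu_2)$ is
invertible. Together with Step~1 this shows that the derivative of $G$ with
respect to $(Y,a,b,\gamma,\delta)$ is an isomorphism from $Z\times\R^4$ onto
$L^2$.

The implicit function theorem now yields zeros of $G$ which depend smoothly on
$\omega$ near $0$, with $\gamma,\delta=O(\omega)$. This gives the stated
expansions. For small $\omega\neq0$ the solution is non-constant because
$a\neq0$. \qed

\section*{Appendix}

The degree of an $S^1$-equivariant map equals the degree of its restriction to
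the fixed points of the action. This is known, see \cite{IMV}. For periodic
solutions of autonomous equations, and for its use in continuation theorems,
see \cite{BM,CMZ92}. We include a proof of the case needed in
Section~\ref{sec:cont}.

\begin{Proposition}\label{prop:equivariant}
Under the assumptions of Lemma~\ref{lem:degree},
$\deg(\Psi_0,\Omega,0)=\deg(p,\Omega\cap\C,0)$.
\end{Proposition}

\begin{proof}
Let $X_0=\C$ and $X_k=\C\eu^{\iu ks}+\C\eu^{-\iu ks}$ for $k\geq1$. Let $P$ be
the Fourier projection onto $X=X_0\oplus\dots\oplus X_\nu$. Since
$K(\overline\Omega)$ is bounded in $H^1$, we have $PK\to K$ in $L^3$ uniformly
on $\overline\Omega$ as $\nu\to\infty$. For large $\nu$ this gives
\[
\deg(\Psi_0,\Omega,0)=\deg(F,\Omega\cap X,0),\qquad F=P\Psi_0|_X .
\]
The map $F$ is smooth, commutes with shifts, and equals $p/(\zeta-\iu)$ on
$X_0$.

For $k\geq1$ we regard $X_k$ as a complex vector space in which
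$k^{-1}\partial_s$ is the multiplication by the imaginary unit. Shifts then act
on $X_k$ as scalars. For $b\in X_0$ and complex linear maps $B_k:X_k\to X_k$
put
\[
F_{b,B}(x)=F(x)-b-\sum_{k=1}^\nu B_kx_k,\qquad x=x_0+\dots+x_\nu .
\]
These maps also commute with shifts.

For a non-empty set $S\subset\{1,\dots,\nu\}$ let $P_S$ be the projection onto
$X_S=X_0\oplus\bigoplus_{k\in S}X_k$. Let $X_S^*\subset X_S$ be the open subset
on which $x_k\neq0$ for all $k\in S$. For $x\in X_S^*$ the derivative of
$P_SF_{b,B}(x)$ with respect to $(b,B)$ maps onto $X_S$. By the parametric
version of Sard's theorem, for almost all $(b,B)$ the zeros of $P_SF_{b,B}$ in
$X_S^*$ are regular and hence isolated. But the shifts of such a zero form a
non-constant curve of zeros, so there are none. Every non-constant $x\in X$
lies in some $X_S^*$. Thus for almost all $(b,B)$ all zeros of $F_{b,B}$ lie in
$X_0$.

Almost every $b$ is a regular value of the proper map $F|_{X_0}$ and then has
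finitely many preimages $z$. At each of them $DF(z)$ commutes with shifts, and
hence with $\partial_s$. So $DF(z)$ preserves every $X_k$ and is complex linear
on $X_k$ for $k\geq1$. For almost all $B$ the blocks $DF(z)|_{X_k}-B_k$ are
invertible, and then their real determinants are positive. Consequently
\[
\sign\det DF_{b,B}(z)=\sign\det DF(z)|_{X_0}.
\]
By Fubini's theorem there are arbitrarily small $(b,B)$ with all these
properties. Summing over the zeros in $\Omega$ we obtain
\[
\deg(F,\Omega\cap X,0)=\deg(F|_{X_0},\Omega\cap X_0,b)=\deg(p,\Omega\cap\C,0),
\]
since multiplication by $(\zeta-\iu)^{-1}$ preserves the orientation of $\C$.
\end{proof}

\end{document}
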